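\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[body={15cm,22cm},centering]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ws}{\mathsf W}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Point-vortex type systems: how slow is relaxation?]{Point-vortex type systems near thermal equilibrium: how slow is relaxation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a tagged particle in a planar system of $N$ vortices with smooth mean-field interaction, the other particles starting at thermal equilibrium. When the equilibrium flow has shear, we prove that thermalization sets in at the predicted Fokker--Planck rate on all timescales $N^\sigma$ with $0<\sigma<\frac13$, where Duerinckx and Jabin had obtained $\sigma<\frac1{20}$. When the equilibrium is Gaussian, we describe the critical timescale $N^{1/2}$, which these authors left open: the tagged density obeys a closed equation that only mixes angles. We further show that the radial distribution stays frozen up to time $N^\sigma$ for every $\sigma<\frac76$, hence beyond the collisional time $N$. This disproves the conjectured weak relaxation to equilibrium for $t\gg N^{1/2}$.
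\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
How long does a tagged vortex, immersed in an axisymmetric thermal bath of $N$ vortices, remember its initial distribution? Duerinckx and Jabin~\cite[Conjecture~1]{DJ} proposed an answer that depends on the mean-field equilibrium. We revisit both of their cases.
\begin{enumerate}[---]
\item {\it Non-degenerate case.}\\
If the equilibrium flow has shear, kinetic theory predicts a Fokker--Planck evolution on the timescale $N$, see~\cite{Ch}. The onset of this evolution was established in~\cite[Theorem~1.1]{DJ} on timescales $N^\sigma$ with $\sigma<\frac1{20}$. Under the same assumptions, we reach every $\sigma<\frac13$.
\smallskip\item {\it Degenerate case.}\\
If the equilibrium is Gaussian, the equilibrium flow is a rigid rotation. In line with the theory of shear-free vortex gases~\cite{TM}, the conjecture then predicts a conservative dynamics on the timescale $N^{1/2}$, followed by weak relaxation to equilibrium. Only timescales $N^\sigma$ with $\sigma<\frac12$ were treated in~\cite[Theorem~1.2]{DJ}. We compute the dynamics on the critical timescale, and we show that the predicted relaxation does not occur: radial data do not evolve at all on timescales $N^\sigma$ with $\sigma<\frac76$.
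\end{enumerate}

\subsection{Formal Lagrangian analysis}\label{sec:formal}
The following heuristics explain the exponents. All particles are carried by one smooth area-preserving flow, whose velocity is the equilibrium velocity plus a fluctuation of size $N^{-1/2}$. Let $t_*$ be the time this flow needs to shear a region of unit size. In the non-degenerate case $t_*=1$. In the Gaussian case only the fluctuation produces shear, so $t_*=N^{1/2}$.

At time $nt_*$, the flow map should be smooth on rings of width $\frac1n$. Such a ring holds about $N/n$ particles, with relative fluctuations $(n/N)^{1/2}$. A piece of the ring keeps both its area and its particles as it moves. It can therefore only go where the equilibrium density has the same value, up to an error $(n/N)^{1/2}$. If this density has a nonzero gradient, radial displacements are thus at most of order $(n/N)^{1/2}$.

The picture is self-consistent while displacements are smaller than the width of the rings, that is, for $t\ll N^{1/3}t_*$. This threshold corresponds to Dupree's resonance-broadening time~\cite{Du}. Adding up displacements over consecutive intervals of this length then excludes relaxation for $t\ll N^{2/3}t_*$, which means $t\ll N^{7/6}$ in the Gaussian case.

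\subsection{Point-vortex type systems}
Let $V\in C^\infty(\R^2)$ and $W\in C^\infty_b(\R^2)$ be radial, set $K:=-\nabla^\bot W$, and consider
\begin{equation}\label{eq:ode}
\dot x_i=-\nabla^\bot V(x_i)+\tfrac1N\sum_{j=1}^NK(x_i-x_j),\qquad1\le i\le N.
\end{equation}
For $\beta>0$, this system preserves the Gibbs probability density
\[M_N\propto\exp\Big(-\beta\sum_{i}V(x_i)-\tfrac\beta{2N}\sum_{i,j}W(x_i-x_j)\Big).\]
Let $\tilde M_N$ be defined by the same formula with $i,j$ restricted to $\{2,\ldots,N\}$. Given a probability density $f^\circ\in C^\infty_c(\R^2)$, we denote by $f_N(t)$ the density at time $t$ of the system started from
\[f_N^\circ:=f^\circ(x_1)\,\tilde M_N(x_2,\ldots,x_N),\]
and by $f_N^1(t)$ its first marginal. The mean-field equilibrium is a radial probability density $\mu\propto e^{-\beta(V+W\ast\mu)}$. With $r=|x|$ and primes denoting radial derivatives, its angular velocity is
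\[\Omega:=-\tfrac1r(V+W\ast\mu)',\qquad\text{so that}\qquad\mu'=\beta r\Omega\mu.\]
We work in one of the following two settings.
\begin{enumerate}
\item[(NG)] We have $\nabla(V'/r)\in C^\infty_b(\R^2)$ and $|\Omega'(r)|\ge\frac1R(r\wedge1)$ for some $R>0$, and $\beta$ is small enough depending on $V,W,R$. In particular, $\beta\le1$ and $\beta\|W\|_{L^\infty}\le\frac1{32}$.
\item[(G)] The function $\Omega$ is constant, that is, $\mu$ is Gaussian. In addition, either $\beta\|W\|_{L^\infty}\le\frac1{32}$, or $W$ is of positive type and $\beta$ is arbitrary.
\end{enumerate}

Let $O_\alpha$ be the rotation of angle $\alpha$, let $P_0\phi:=\fint_0^{2\pi}\phi\circ O_\alpha\,d\alpha$ be the angular average, and let $\Phi^0_t(x):=O_{t\Omega(x)}x$ be the equilibrium flow. Let $\Ws$ be the integral operator on $L^2(\mu)$ with kernel
\[\bar W(x,y):=W(x-y)-W\ast\mu(x)-W\ast\mu(y)+\textstyle\int(W\ast\mu)\mu.\]
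In both settings $1+\beta\Ws\ge\frac12$. The covariance of equilibrium fluctuations will be
\[\Cc(\phi,\chi):=\int\bar\phi\,\big((1+\beta\Ws)^{-1}\bar\chi\big)\,\mu,\qquad\bar\phi:=\phi-\textstyle\int\phi\mu.\]

\subsection{Main results}
\subsubsection{Non-degenerate (non-Gaussian) setting}
On $\ker P_0\subset L^2(\mu)$, the linearized mean-field dynamics of observables is generated by $\Lambda:=(1+\beta\Ws)\Omega\partial_\theta$. In terms of $H_x(y):=\frac x{|x|}\cdot K(x-y)$, define
\begin{equation}\label{eq:a}
a_\beta(|x|):=\int_0^\infty\Cc\big(e^{t\Lambda}H_{\Phi_t^0(x)},H_x\big)\,dt.
\end{equation}
This is the Green--Kubo form of the coefficient in~\cite[Theorem~3.1]{DJ}. Lemma~\ref{lem:GK} shows that it is well defined, bounded and nonnegative.

\begin{theor}[Non-Gaussian setting]\label{th:NG}
Assume {\rm(NG)}, let $f^\circ$ be radial, and let $0<\sigma<\frac13$. For any times $t_N\uparrow\infty$ with $t_N\le N^\sigma$, we have in the sense of distributions on $\R^2$,
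\begin{equation}\label{eq:FP}
\tfrac N{t_N}\big(f_N^1(t_N)-f^\circ\big)\ \xrightarrow{N\uparrow\infty}\ \tfrac1r\partial_r\Big(ra_\beta(r)\big(\partial_r-(\log\mu)'\big)f^\circ\Big).
\end{equation}
Moreover, $N^{1-\sigma}\partial_\tau\big(f_N^1(N^\sigma\tau)\big)$ converges to the same limit in the sense of distributions on $\R^+\times\R^2$.
\end{theor}

We make no claim for $\sigma\ge\frac13$. In particular, the timescale $t\sim N$ remains open.

\subsubsection{Degenerate (Gaussian) setting}
Our next result shows that the whole $N$-particle distribution is frozen until well after the collisional time.

\begin{theor}[Gaussian setting: no relaxation]\label{th:frozen}
Assume {\rm(G)} and let $0<\sigma<\frac76$. If $f^\circ$ is radial, then
\begin{equation}\label{eq:frozen}
\sup_{0\le t\le N^\sigma}\|f_N(t)-f_N^\circ\|_{L^1((\R^2)^N)}\ \xrightarrow{N\uparrow\infty}\ 0.
\end{equation}
More precisely, let $0<r_0<r_1<\infty$ and $\delta,D>0$. With probability $1-O(N^{-D})$, under $M_N$ or $f_N^\circ$, every particle with $r_0\le|x_i(0)|\le r_1$ satisfies for all $0\le t\le N^\sigma$,
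\begin{equation}\label{eq:displ}
\big||x_i(t)|-|x_i(0)|\big|\le N^\delta\Big(N^{-1/2}+\big(tN^{-3/2}\big)^{1/2}+tN^{-7/6}\Big).
\end{equation}
\end{theor}

The Gaussian setting with radial data and $0\ne W\in L^1$ is the example given in~\cite{DJ} for the degenerate case of their conjecture. By~\eqref{eq:frozen}, we have $f_N^1(t)\to f^\circ\ne\mu$ for $N^{1/2}\ll t\le N^\sigma$. Hence \emph{the weak relaxation asserted in~\cite[Conjecture~1(ii)]{DJ} is false}. The middle term in~\eqref{eq:displ} suggests that the true relaxation time is $N^{3/2+o(1)}$. We do not prove this: beyond $t=N^{5/6}$ we can only add up displacements.

To see a nontrivial evolution on the timescale $N^{1/2}$, one has to allow for non-radial data. Define
\[w_r(y):=-\tfrac1r\partial_r\fint_0^{2\pi}W\big(r(\cos\alpha,\sin\alpha)-y\big)\,d\alpha,\qquad v_\beta(r):=\Cc(w_r,w_r).\]

\begin{theor}[Gaussian setting: critical timescale]\label{th:crit}
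Assume {\rm(G)}, let $f^\circ$ be not necessarily radial, and set $t=N^{1/2}\tau$. The following limits hold locally uniformly in $\tau\ge0$.
\begin{enumerate}[(i)]
\item With $g:=f^\circ/\mu$ and $\zeta:=N^{-1/2}\sum_{j}\big(w_{|x_1|}(x_j)-\int w_{|x_1|}\mu\big)$,
\[\big\|f_N(t)-g(O_{-\Omega t-\tau\zeta}\,x_1)\,M_N\big\|_{L^1((\R^2)^N)}\to0.\]
\item The tagged density in the rotating frame, $f_N^1(t)\circ O_{\Omega t}$, converges in $L^1(\R^2)$ to the solution of the closed equation
\begin{equation}\label{eq:closed}
\partial_\tau\bar f=\tau\,v_\beta(r)\,\partial_\theta^2\bar f,\qquad\bar f|_{\tau=0}=f^\circ.
\end{equation}
\end{enumerate}
If $0\ne W\in L^1(\R^2)$, then $v_\beta(r)>0$ for all $r>0$, and $\bar f(\tau)\to P_0f^\circ$ in $L^1(\R^2)$ as $\tau\uparrow\infty$.
\end{theor}

Item~(i) describes the joint evolution of the tagged particle and the background. It is conservative, as predicted in~\cite{DJ}: the particle turns at a random but frozen angular velocity. A closed equation such as~\eqref{eq:closed} was not expected there. Note that the matrix $A$ of~\cite[Theorem~1.2]{DJ} is a radial multiple of $x^\bot\otimes x^\bot$. The limit $\operatorname{div}(A\nabla f^\circ)$ in that theorem thus vanishes for radial data, in agreement with~\eqref{eq:frozen}.

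\subsection{Comparison to earlier work}
The analysis in~\cite{DJ} follows the work of Duerinckx and Saint-Raymond~\cite{DSR} on plasmas, and truncates the BBGKY hierarchy by means of $L^2$ bounds on correlations. For plasmas, that method is limited at best to $t\ll N^{1/4}$, see~\cite{DLB}. The kinetic timescale has been reached for a truncated hierarchy by Duerinckx and Le Bihan~\cite{DLB}, and for a non-interacting background by Bodineau and Le Bris~\cite{BLB}, whose approach is trajectorial. Neither result covers~\eqref{eq:ode}. Long-time mean-field estimates for the empirical measure near stable states are discussed in~\cite{CR}. The critical timescale for a \emph{uniform} equilibrium on the torus is treated in~\cite[Theorem~1.3]{DJ}. Our confinement mechanism needs a density gradient and says nothing about that case.

We use no hierarchy and estimate the flow map directly. Several ingredients are borrowed. Restarting estimates by means of an invariant measure is Bourgain's idea~\cite{Bo}. The Volterra formulation in Section~\ref{sec:NG} is standard in linear Landau damping, see~\cite{MV}, and the deformed scalar product $\Cc$ is dual to the one used in~\cite{DJ}. The counting argument of Section~\ref{sec:formal} is a particle version of the principle that a vorticity gradient inhibits transverse motion, see~\cite{Rh}. That an imposed shear reduces vortex diffusion was shown in the physics literature by Dubin and Jin~\cite{DuJi}.

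\section{Rigorous fluctuation analysis}

\subsection{Lagrangian formulation}
From now on, $\Pm$ is the law of the stationary process~\eqref{eq:ode} started from $M_N$, and $\Pm^x$ is this law conditioned on $x_1(0)=x$. We write $\langle\phi,\xi\rangle=\int\phi\,d\xi$ and
\[\e:=N^{-1/2},\qquad\xi_t:=\e^{-1}\Big(\tfrac1N\sum_i\delta_{x_i(t)}-\mu\Big),\qquad\psi_t:=W\ast\xi_t,\qquad u_t:=-\nabla^\bot\psi_t.\]
Let $\Phi_{s,t}$ be the area-preserving flow of $\Omega x^\bot+\e u_t$ from time $s$ to time $t$, and let $\Phi_t:=\Phi_{0,t}$. Since $x_i(t)=\Phi_{s,t}(x_i(s))$ for all $i$, we have for all bounded $\phi$,
\begin{equation}\label{eq:key}
\langle\phi,\xi_t\rangle=\langle\phi\circ\Phi_{s,t},\xi_s\rangle+\e^{-1}\int(\phi\circ\Phi_{s,t})\,(\mu-\mu\circ\Phi_{s,t}).
\end{equation}
We use the action variable $I:=\frac12r^2$, for which $dx=dI\,d\theta$. A radial function $U$ satisfies
\begin{equation}\label{eq:dI}
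\partial_IU(x)=\int_0^1s\,\triangle U(sx)\,ds,
\end{equation}
so $\partial_I$ costs two derivatives, also at the origin. We split
\[u_t=\zeta_tx^\bot+\tilde u_t,\qquad\zeta_t(x):=-\partial_IP_0\psi_t(x)=\langle w_{|x|},\xi_t\rangle,\qquad\tilde u_t:=-\nabla^\bot(1-P_0)\psi_t.\]

We denote by $\|\cdot\|_q$ the norm of $C^q_b(\R^2)$ and by $\|\cdot\|_{-q}$ the dual norm, and we set $\langle k\rangle:=(1+|k|^2)^{1/2}$. Constants in $\lesssim$ never depend on $N$ or on time. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-D})$ for every $D$. We write $X\prec Y$ if, for every $\delta>0$, we have $|X|\le N^\delta Y$ w.o.p. By Markov's inequality and a union bound, polynomially many random variables with uniformly bounded moments of every order are simultaneously $\prec1$.

\subsection{A priori fluctuation estimates}
The first lemma is of a classical type, see~\cite{BB,JW}. We prove the version that we need.

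\begin{lem}\label{lem:gibbs}
Assume {\rm(NG)} or {\rm(G)}.
\begin{enumerate}[(i)]
\item For bounded $\phi$ and $2\le p<\infty$, uniformly in $x$,
\[\|\langle\phi,\xi_0\rangle\|_{L^p(\Pm^x)}\lesssim_p\|\phi\|_{L^2(\mu)}+\e\|\phi\|_{L^\infty},\qquad\|\langle\phi,\xi_0\rangle\|_{L^p(\Pm)}\lesssim_p\|\phi\|_{L^{2p}(\mu)}.\]
\item If real functions $\phi_N$ satisfy $\e\|\phi_N\|_{L^\infty}\to0$ and $\Cc(\phi_N,\phi_N)\to v$, then under each $\Pm^x$ the variable $\langle\phi_N,\xi_0\rangle$ converges to $\mathcal N(0,v)$, in law and with all moments. The first marginal $M_N^1$ of $M_N$ satisfies $M_N^1\lesssim\mu$ and $M_N^1\to\mu$ pointwise.
\item With $g:=f^\circ/\mu$, the ratio $G_N:=f_N^\circ/M_N$ satisfies $G_N\lesssim1$ and $\|G_N-g(x_1)\|_{L^2(M_N)}\lesssim\e$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\E_\mu$ be the expectation under $\mu^{\otimes N}$. The equation for $\mu$ gives
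\[M_N\propto e^{-\frac\beta2(Q_N+Q_N')}\mu^{\otimes N},\qquad Q_N+Q'_N=\tfrac1N\sum_{i,j}\bar W(x_i,x_j)=\langle W\ast\xi_0,\xi_0\rangle,\]
where $Q_N$ collects the terms with $i\ne j$ and $i,j\ge2$. The rest $Q_N'$ is bounded. For fixed $x_1$, it converges in probability to the constant $\int\bar W(y,y)\mu(y)\,dy$.

\step1 Proof of~(i).\\
We claim that $\E_\mu e^{-\beta Q_N}\lesssim1$. If $W$ is of positive type, this follows from $Q_N+Q_N'\ge0$. Otherwise, split $\{2,\ldots,N\}$ uniformly at random into two sets $S,S'$. Then $\beta Q_N$ is the average over such splittings of $\sum_{i\in S}Y(x_i)$, where $Y:=\frac{4\beta}N\sum_{j\in S'}\bar W(\cdot,x_j)$. We have $|Y|\le\frac12$ and $\int Y\mu=0$. As $e^{-y}\le1-y+y^2$ for $|y|\le1$, integrating first over $(x_i)_{i\in S}$ gives
\[\E_\mu e^{-\sum_{i\in S}Y(x_i)}\le\E_\mu e^{N\int Y^2\mu}\le\int\E_\mu e^{NY(x)^2}\mu(x)\,dx\le3.\]
In the last bound we used Hoeffding's inequality, by which $\sqrt N|Y(x)|>s$ has probability at most $2e^{-2s^2}$. The claim follows by Jensen's inequality.

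Jensen's inequality also gives $\E_\mu e^{-\beta Q_N/2}\ge1$. Hence $M_N^1\lesssim\mu$, and the densities of $\Pm$ and $\Pm^x$ with respect to the corresponding product measures are bounded in $L^2$. Item~(i) follows from the Cauchy--Schwarz inequality and from Rosenthal's inequality for centered i.i.d.\ variables,
\[\textstyle\|\e\sum_{i\le N}X_i\|_{L^{2p}}\lesssim_p\|X_1\|_{L^2}+\e^{1-1/p}\|X_1\|_{L^{2p}}.\]

\step2 Proof of~(ii).\\
We may assume $\int\phi_N\mu=0$. Along a subsequence, $\phi_N\rightharpoonup\phi$ in $L^2(\mu)$ and $\|\phi_N-\phi\|_{L^2(\mu)}\to s$. Since $\Ws$ is compact, $v=\Cc(\phi,\phi)+s^2$. Expand $\bar W=\sum_j\lambda_je_j\otimes e_j$ in orthonormal eigenfunctions. Truncating this sum at rank $n$ changes $Q_N$ by a variable with second moment at most $2\sum_{j>n}\lambda_j^2$. Under the product measure, Lindeberg's theorem thus gives the convergence in law
\[\big(\langle\phi_N,\xi_0\rangle,Q_N\big)\to\Big(Z(\phi)+sZ',\ \textstyle\sum_j\lambda_j(Z(e_j)^2-1)\Big),\]
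where $Z$ is the isonormal process on $L^2(\mu)$ and $Z'$ is an independent standard Gaussian. The weight $e^{-\beta Q_N/2}$ is uniformly integrable by Step~1. In the limit, its effect is to change the variance of $Z(e_j)$ into $(1+\beta\lambda_j)^{-1}$. This proves the convergence in law, and moments converge by~(i). Finally, the conditional partition function has a positive limit that does not depend on $x$, so $M_N^1\to\mu$.

\step3 Proof of~(iii).\\
By definition, $G_N=c_Ng(x_1)e^{\beta\e\psi_0(x_1)}$ with $c_N$ independent of $f^\circ$. The choice $f^\circ=\mu$ shows that $c_N^{-1}=\E e^{\beta\e\psi_0(x_1)}$. It remains to note that $\e|\psi_0|\le2\|W\|_{L^\infty}$ and that $\E|\psi_0(x_1)|^2\lesssim1$ by~(i).
\end{proof}

The next lemma allows test functions that oscillate rapidly and depend on the particles.

\begin{lem}\label{lem:unif}
Let $\Theta:\R^2\to\R^d$, $d\le3$, be a deterministic measurable map, possibly depending on $N$. For $z\in\Z^d$, set $\square_z:=z+[-1,1]^d$ and $\mu_z:=\mu(\{\Theta\in\square_z\})$. There are random variables $\Xi_z(t)$ such that, for all $F\in C^4_b(\R^d)$ simultaneously,
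\[|\langle F\circ\Theta,\xi_t\rangle|\le\sum_z\Xi_z(t)\|F\|_{C^4(\square_z)},\qquad\|\Xi_z(t)\|_{L^p(\Pm)}\lesssim_p(\mu_z^{1/2}+\e)\wedge\mu_z^{1/(2p)}.\]
Moreover, $\|\xi_t\|_{-4}$ has bounded moments of every order, and for all $q$,
\begin{equation}\label{eq:field}
\sup_{0\le t\le N^2}\|\psi_t\|_q\lesssim_q\sup_{0\le t\le N^2}\|\xi_t\|_{-4}\prec1.
\end{equation}
\end{lem}

\begin{proof}
Localize $F$ to the cubes $\square_z$ by a partition of unity, and expand each piece in a $2\pi$-periodic Fourier series. This gives the first bound with
\[\Xi_z(t):=C\sum_{n\in\Z^d}\langle n\rangle^{-4}\big|\big\langle\mathbf 1_{\Theta\in\square_z}e^{in\cdot\Theta},\xi_t\big\rangle\big|.\]
The moment bound follows from Lemma~\ref{lem:gibbs}(i) and stationarity. In both settings $\mu$ has at least Gaussian decay, see~\eqref{eq:mu} for (NG), so the choice $\Theta(x)=x$ bounds the moments of $\|\xi_t\|_{-4}$. On a time interval of length $\frac1N$, this norm varies by at most $\e\sum_i\int|\dot x_i|\,dt$, which has bounded moments since $|\dot x_i|\lesssim1+|x_i|^2$. A union bound gives~\eqref{eq:field}.
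\end{proof}

\section{Non-degenerate case: non-Gaussian equilibrium}\label{sec:NG}

In this section we assume (NG) and prove Theorem~\ref{th:NG}.

\subsection{Preliminary linear analysis}
By~\eqref{eq:dI}, $\Omega(0)$ and all derivatives of $\Omega$ are bounded uniformly in $\beta$. Since $\Omega'$ has a constant sign and $\mu$ is integrable, $\Omega$ decreases, and $-C(1+r)\le\Omega\le C-r/R$. Integrating $\mu'=\beta r\Omega\mu$ and normalizing, we get
\begin{equation}\label{eq:mu}
\mu(r)\le C\beta^{2/3}e^{-\beta r^3/C},\qquad C=C(V,W,R).
\end{equation}
As $r/|\Omega'|\le R(1\vee r)$, we also have for all intervals $J$ and balls $B_\rho=B(0,\rho)$ with $\rho\ge1$,
\begin{equation}\label{eq:push}
\mu(\{\Omega\in J\})\lesssim|J|,\qquad|B_\rho\cap\{\Omega\in J\}|\lesssim\rho|J|.
\end{equation}
Set $f^\alpha:=f\circ O_\alpha$ for scalar fields and $f^\alpha:=O_{-\alpha}f\circ O_\alpha$ for vector fields. With $P_kf:=\fint_0^{2\pi}e^{-ik\alpha}f^\alpha d\alpha$, integration by parts in $\alpha$ gives
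\begin{equation}\label{eq:modes}
f^\alpha=\sum_{k\in\Z}e^{ik\alpha}P_kf,\qquad\|P_kf\|_{C^j(B_\rho)}\lesssim_{j,n}\rho^n\langle k\rangle^{-n}\|f\|_{j+n}.
\end{equation}
Let $E:=\{\phi\in C^{12}_b(\R^2):P_0\phi=0\}$, with norm $\|\cdot\|_{12}$, and define on $E$
\[\Kc_t\phi:=W\ast\big(\beta\Omega\mu\,(\partial_\theta\phi)\circ\Phi^0_t\big).\]
An integration by parts shows that
\begin{equation}\label{eq:Kid}
\langle\Kc_t\phi,\xi_s\rangle=-\int(\phi\circ\Phi^0_t)\,\tilde u_s\cdot\nabla\mu.
\end{equation}

\begin{lem}\label{lem:damp}
We have $\int_0^\infty\|\Kc_t\|_{E\to E}\,dt\le\frac12$. In addition, for $\phi\in E$ and $\chi\in C^5_b(\R^2)$,
\[\Big|\int\chi\,(\phi\circ\Phi^0_t)\,\mu\Big|\lesssim\langle t\rangle^{-2}\|\phi\|_5\|\chi\|_5.\]
\end{lem}

\begin{proof}
Let $\|\phi\|_5,\|\chi\|_5\le1$, and consider the radial functions $n_k:=P_k\phi\,P_{-k}\chi$. We claim that
\begin{equation}\label{eq:osc}
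\int\chi\,\beta\Omega\mu\,(\partial_\theta\phi)\circ\Phi_t^0=2\pi\sum_{k\ne0}ik\int_0^\infty n_ke^{ikt\Omega}\mu'\,dr
\end{equation}
is bounded by $C(V,W,R)\beta^{1/3}\langle t\rangle^{-2}$. For $t\le1$, this follows from $\sum_k|kn_k(r)|\lesssim r$ and from the bound $\int r|\mu'|\,dr\lesssim\beta^{1/3}$ given by~\eqref{eq:mu}.

For $t\ge1$, take $\Omega$ as the variable of integration and integrate by parts twice. The first boundary term vanishes as $n_k(0)=0$. With $h_k:=n_k\,\partial_\Omega\mu$, we get the bound
\[Ct^{-2}\sum_{k\ne0}\Big(\big|\partial_\Omega h_k|_{r=0}\big|+\int|\partial_\Omega^2h_k|\,|d\Omega|\Big).\]
On $\{r\le1\}$, by~\eqref{eq:dI} and~\eqref{eq:modes}, $n_k$ is $O(k^{-2})$ in $C^2$ as a function of $I$. There $|\partial_I\Omega|\ge\frac1R$, and $\partial_I\mu=\beta\Omega\mu$ is $O(\beta)$ in $C^2$. On $\{r\ge1\}$, we have $\sum_k|\partial_r^jn_k|\lesssim1$ for $j\le2$ by Parseval's identity. There $|\Omega'|\ge\frac1R$, and $\int_1^\infty(|\mu'|+|\mu''|+|\mu'''|)\,dr\lesssim\beta^{2/3}$. This proves the claim.

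Choosing for $\chi$ the translates of $W$ and of its derivatives, we deduce $\|\Kc_t\|_{E\to E}\le C\beta^{1/3}\langle t\rangle^{-2}$, and the first assertion follows for small $\beta$. The second one is obtained in the same way, with $r\mu$ instead of $ik\mu'$ in~\eqref{eq:osc} and with constants depending on $\beta$.
\end{proof}

Since $|x|H_x(y)=-y^\bot\cdot\nabla_y(W(x-y))$, the functions $H_x$ belong to $E$, with bounded norms. Define
\[D_{t,x}:=\int_0^te^{s\Lambda}H_{\Phi^0_s(x)}\,ds.\]

\begin{lem}\label{lem:GK}
For $\phi\in E$, we have $\|e^{t\Lambda}\phi\|_{L^\infty}\le2\|\phi\|_{12}$ and
\begin{equation}\label{eq:duh}
e^{t\Lambda}\phi=\phi\circ\Phi^0_t+\int_0^te^{s\Lambda}\Kc_{t-s}\phi\,ds.
\end{equation}
The integral~\eqref{eq:a} converges absolutely. Moreover, $\frac1t\Cc(D_{t,x},D_{t,x})$ is bounded uniformly in $t,x$, and tends to $2a_\beta(|x|)$ as $t\uparrow\infty$.
\end{lem}

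\begin{proof}
As $\Omega\partial_\theta$ is skew-adjoint on $L^2(\mu)$, the operator $\Lambda$ is skew-adjoint on $\ker P_0$ for the equivalent scalar product $\Cc$. On this space $\Ws\phi=W\ast(\mu\phi)$, so~\eqref{eq:duh} is Duhamel's formula. Iterating it gives
\[e^{t\Lambda}\phi=\phi\circ\Phi_t^0+\int_0^t(\Gc_{t-s}\phi)\circ\Phi^0_s\,ds,\qquad\Gc:=\sum_{n\ge1}\Kc^{\ast n},\qquad\int_0^\infty\|\Gc_t\|_{E\to E}\,dt\le1,\]
with convolutions taken in time. The $L^\infty$ bound follows.

Let $c(t)$ be the integrand in~\eqref{eq:a}. The function $\chi:=(1+\beta\Ws)^{-1}H_x=H_x-\beta\Ws\chi$ is bounded in $C^5_b$. By Lemma~\ref{lem:damp}, $|c(t)|\lesssim\langle t\rangle^{-2}+\int_0^t\|\Gc_{t-s}\|\langle s\rangle^{-2}ds$, which is integrable and independent of $x$. Next, $H_{O_\alpha x}=H_x\circ O_{-\alpha}$, and rotations commute with $\Lambda$ and preserve $\Cc$. Thus $s\mapsto e^{s\Lambda}H_{\Phi^0_s(x)}$ is an orbit of a group of $\Cc$-isometries, and
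\[\tfrac1t\Cc(D_{t,x},D_{t,x})=2\int_0^t(1-\tfrac st)\,c(s)\,ds.\qedhere\]
\end{proof}

\subsection{Linearization of trajectories}
The main term in the following expansion has size $\e\sqrt T$. The error is thus negligible when $T$ is smaller than $N^{1/3}$ by a power of $N$.

\begin{prop}\label{prop:lin}
Let $\sigma<\frac13$ and $1\le T\le N^\sigma$, and let $h\in C^\infty_c(\R^2)$ be radial. Then
\[h(x_1(T))-h(x_1(0))-\e\,h'(|x_1(0)|)\,\langle D_{T,x_1(0)},\xi_0\rangle\ \prec\ \e^2T^2.\]
\end{prop}

\begin{proof}
Let $\delta>0$ be small and set
\[\rho:=\log N,\qquad\Gamma:=N^{2\delta}\sqrt T,\qquad\ell:=N^\delta\e T\Gamma\le N^{-\delta}.\]
We write $X\lessapprox Y$ for $X\le C\rho^CY$. Apply Lemma~\ref{lem:unif} with $\Theta(x):=(x,T\Omega(x))$, for which $\mu_z\lesssim\frac1T$ by~\eqref{eq:push}. Together with~\eqref{eq:mu}, this shows that w.o.p.
\begin{equation}\label{eq:good}
\max_i|x_i(0)|\le\rho,\qquad\sup_{t\le T}\|\xi_t\|_{-4}\le N^\delta,\qquad\max_{|z|\le N}\Xi_z(0)\le N^\delta T^{-1/2}.
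\end{equation}
We argue deterministically on this event, for $N$ large. For time-dependent linear forms $\eta_s$ on $E$ and fields $f_s$ on $\R^2$, define
\[[\eta]_t:=\sup_{\substack{\nu\in\R,\ t'\le t\\ \phi\in E,\ \|\phi\|_{12}\le1}}\Big|\int_0^{t'}e^{i\nu s}\langle\phi,\eta_s\rangle\,ds\Big|,\qquad\{f\}_t:=\sup_{\nu\in\R,\ t'\le t}\Big\|\int_0^{t'}e^{i\nu s}f_s\,ds\Big\|_{12}.\]
As $W$ is radial, $(1-P_0)\psi_s(x)=\langle(1-P_0)W(x-\cdot),\xi_s\rangle$, and therefore $\{\tilde u\}_t\lesssim[\xi]_t$. The map $t\mapsto[\xi]_t$ is continuous. Let $t_1$ be the largest time in $[0,T]$ such that $[\xi]_{t_1}\le\Gamma$. In Steps~1--4, all times are at most $t_1$.

\step1 Integration along trajectories.\\
For $(x,\omega)\in\R^2\times\R$, let $(Y_t,\gamma_t)$ solve
\begin{equation}\label{eq:Y}
\dot Y_t=\e\,\tilde u_t^{\,t\omega+\gamma_t}(Y_t),\qquad\dot\gamma_t=\Omega(Y_t)-\Omega(x)+\e\zeta_t(Y_t),\qquad(Y_0,\gamma_0)=(x,0).
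\end{equation}
By differentiation, $\Phi_t(x)=O_{t\omega+\gamma_t}Y_t$ when $\omega=\Omega(x)$. We keep $\omega$ as an independent variable. Let $\|\cdot\|_*$ be the $C^4$ norm with respect to $(x,T\omega)$ on $\{|x|\le3\rho,\ |\omega|\le\rho^2\}$. Suppose that
\begin{equation}\label{eq:slow}
\|\dot Y_s\|_*+\|\dot\gamma_s\|_*\le\ell/T\qquad\text{for all $s\le t$},
\end{equation}
so that $\|Y_s-x\|_*+\|\gamma_s\|_*\le1$. We claim that, for any scalar or vector field $f$ and any $\nu\in\R$,
\begin{align}
\Big\|\int_0^te^{i\nu s}f_s^{s\omega}(x)\,ds\Big\|_*&\lessapprox\{f\}_t,\label{eq:int1}\\
\Big\|\int_0^te^{i\nu s}\big(f_s^{s\omega+\gamma_s}(Y_s)-f_s^{s\omega}(x)\big)\,ds\Big\|_*&\lessapprox\ell\,\{f\}_t.\label{eq:int2}
\end{align}
Consider the primitive
\[\Psi_s(y,\gamma,\omega):=\int_s^te^{i\nu s'}f_{s'}^{s'\omega+\gamma}(y)\,ds'=\sum_ke^{ik\gamma}P_k\Big(\int_s^te^{i(\nu+k\omega)s'}f_{s'}\,ds'\Big)(y).\]
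A derivative in $\gamma$ produces a factor $ik$. A derivative in $T\omega$ produces a factor $iks'/T$, and powers of $s'/T$ are removed by integrating by parts in $s'$. By~\eqref{eq:modes} with $n=7$, the $C^5$ norm of $\Psi_s$ with respect to $(y,\gamma,T\omega)\in B_{4\rho}\times\R^2$ is thus $\lessapprox\{f\}_t$. This gives~\eqref{eq:int1}. Since $\Psi_t=0$, differentiating $s\mapsto\Psi_s(Y_s,\gamma_s,\omega)$ shows that the integral in~\eqref{eq:int2} equals
\[\int_0^t(\nabla_{y,\gamma}\Psi_s)(Y_s,\gamma_s,\omega)\cdot(\dot Y_s,\dot\gamma_s)\,ds.\]
Now~\eqref{eq:int2} follows from~\eqref{eq:slow} and the chain rule.

\step2 Proof that~\eqref{eq:slow} holds up to time $t_1$.\\
It holds strictly at time $0$. As long as it holds, Step~1 with $f=\tilde u$ gives $\|Y_t-x\|_*\lessapprox\e\Gamma$. Since $\nabla\Omega\in C^\infty_b$, we deduce from~\eqref{eq:Y} and~\eqref{eq:good} that
\[\|\dot Y_t\|_*+\|\dot\gamma_t\|_*\lessapprox\e N^\delta+\|Y_t-x\|_*\lessapprox\e\Gamma=N^{-\delta}\ell/T.\]
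The claim follows by continuity.

\step3 Transport of the initial fluctuation.\\
Fix $\nu\in\R$ and $\phi\in E$ with $\|\phi\|_{12}\le1$. We prove that
\begin{align}
\Big|\int_0^te^{i\nu s}\langle\phi\circ\Phi_s^0,\xi_0\rangle\,ds\Big|&\lessapprox N^{-\delta}\Gamma,\label{eq:src1}\\
\Big|\int_0^te^{i\nu s}\langle\phi\circ\Phi_s-\phi\circ\Phi_s^0,\xi_0\rangle\,ds\Big|&\lessapprox\ell\,\Gamma.\label{eq:src2}
\end{align}
Set $b_k(s):=e^{ik\gamma_s}(P_k\phi)(Y_s)$ for $k\ne0$. When $\omega=\Omega(x)$, we have
\[\phi\circ\Phi_s=\sum_{k\ne0}e^{iks\omega}b_k(s),\qquad\phi\circ\Phi_s^0=\sum_{k\ne0}e^{iks\omega}b_k(0).\]
By~\eqref{eq:modes} and~\eqref{eq:slow},
\begin{equation}\label{eq:bk}
\|b_k(s)\|_*\lessapprox k^{-6},\qquad\|\dot b_k(s)\|_*\lessapprox k^{-6}\ell/T.
\end{equation}
Consider $F:=\sum_{k\ne0}\int_0^te^{i(\nu+k\omega)s}(b_k(s)-b_k(0))\,ds$. Differentiate it at most four times in $(x,T\omega)$, and either estimate directly or integrate by parts once in $s$. The result is pointwise
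\[\lessapprox\ \ell\sum_{k\ne0}k^{-2}\frac T{1+T|\nu+k\omega|}.\]
We may multiply $F$ by a smooth cutoff in $x$, equal to $1$ on $B_\rho$ and supported in $B_{2\rho}$. Indeed, by~\eqref{eq:good} and~\eqref{eq:mu}, this changes $\langle F\circ\Theta,\xi_0\rangle$ by $O(N^{-10})$. Lemma~\ref{lem:unif} and~\eqref{eq:good} then give
\[|\langle F\circ\Theta,\xi_0\rangle|\lessapprox N^\delta T^{-1/2}\ell\sum_{k\ne0}k^{-2}\sum_{|j|\le N}\frac T{1+|j+T\nu/k|}\lessapprox\ell N^\delta\sqrt T.\]
This proves~\eqref{eq:src2}. Replacing $b_k(s)-b_k(0)$ by $b_k(0)$ removes the factor $\ell$ and yields~\eqref{eq:src1}.

\step4 Response of the equilibrium.\\
Define
\[m_t:=\e^{-1}(\mu-\mu\circ\Phi_t)=-\int_0^t(\tilde u_s\cdot\nabla\mu)\circ\Phi_s\,ds,\qquad m_t^0:=-\int_0^t(\tilde u_s\cdot\nabla\mu)\circ\Phi^0_s\,ds.\]
We prove that
\begin{equation}\label{eq:resp}
\Big|\int_0^te^{i\nu s}\int\big((\phi\circ\Phi_s)\,m_s-(\phi\circ\Phi^0_s)\,m_s^0\big)\,dx\,ds\Big|\lessapprox\ell\,\Gamma.
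\end{equation}
By~\eqref{eq:good}, $|\Phi_s(x)|$ differs from $|x|$ by at most $C\e TN^\delta\le1$. The region $|x|>\rho$ therefore contributes $O(N^{-10})$. For fixed $x\in B_\rho$, the time integral equals
\[\sum_{k\ne0}\int_0^te^{i(\nu+k\Omega(x))s}c_k(s)\,ds,\qquad c_k(s):=(b_k(s)-b_k(0))\,m_s+b_k(0)(m_s-m_s^0).\]
For a function $c$ of time with $c(0)=0$, set $|c|_\sharp:=\sup_{\nu',t'\le t_1}|\int_0^{t'}e^{i\nu's}\dot c(s)\,ds|$. Then $\sup|c|\le|c|_\sharp$, and integration by parts gives
\[|bc|_\sharp\lesssim\big(\sup|b|+T\sup|\dot b|\big)|c|_\sharp,\qquad\Big|\int_0^te^{i\nu's}c(s)\,ds\Big|\lesssim\frac{T\,|c|_\sharp}{1+T|\nu'|}.\]
Step~1 with $f=\tilde u\cdot\nabla\mu$ yields $|m(x)|_\sharp\lessapprox\Gamma$ and $|m(x)-m^0(x)|_\sharp\lessapprox\ell\Gamma$. By~\eqref{eq:bk}, we get $|c_k|_\sharp\lessapprox k^{-6}\ell\Gamma$. The claim~\eqref{eq:resp} follows, since by~\eqref{eq:push},
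\[\int_{B_\rho}\frac{T\,dx}{1+T|\nu+k\Omega(x)|}\lessapprox1\qquad\text{for $k\ne0$}.\]

\step5 Conclusion.\\
By~\eqref{eq:Kid}, we have $\int(\phi\circ\Phi_t^0)\,m_t^0=\int_0^t\langle\Kc_{t-s}\phi,\xi_s\rangle\,ds$. Inserting~\eqref{eq:src2} and~\eqref{eq:resp} into~\eqref{eq:key}, we obtain
\begin{equation}\label{eq:volt}
\langle\phi,\xi_t\rangle=\langle\phi\circ\Phi^0_t,\xi_0\rangle+\int_0^t\langle\Kc_{t-s}\phi,\xi_s\rangle\,ds+\langle\phi,\eta_t\rangle,\qquad[\eta]_{t_1}\lessapprox\ell\,\Gamma.
\end{equation}
By Fubini's theorem and Lemma~\ref{lem:damp}, the convolution term has $[\cdot]_t$-norm at most $\frac12[\xi]_t$. With~\eqref{eq:src1}, this gives $[\xi]_{t_1}\lessapprox N^{-\delta}\Gamma$, hence $t_1=T$.

Now set $\langle\phi,\xi^0_t\rangle:=\langle e^{t\Lambda}\phi,\xi_0\rangle$. By~\eqref{eq:duh}, $\xi^0$ solves~\eqref{eq:volt} with $\eta=0$, so $[\xi-\xi^0]_T\lessapprox\ell\Gamma$. Consider the scalar fields
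\[f_s(x):=\langle\nabla h(x)\cdot K(x-\cdot),\xi_s\rangle=h'(|x|)\langle H_x,\xi_s\rangle,\qquad\tilde f_s(x):=h'(|x|)\langle H_x,\xi^0_s\rangle.\]
They satisfy $\{f\}_T\lesssim\Gamma$ and $\{f-\tilde f\}_T\lessapprox\ell\Gamma$. For $x\in B_\rho$, we have $h(\Phi_T(x))-h(x)=\e\int_0^Tf_s(\Phi_s(x))\,ds$. By~\eqref{eq:int2} for $f$ and~\eqref{eq:int1} for $f-\tilde f$, this differs from
\[\e\int_0^T\tilde f_s(\Phi^0_s(x))\,ds=\e\,h'(|x|)\langle D_{T,x},\xi_0\rangle\]
by an error $\lessapprox\e\ell\Gamma=N^{5\delta}\e^2T^2$. As $\delta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{th:NG}}
Since $f_N^1$ is radial, it suffices to test with real radial $h\in C^\infty_c(\R^2)$. Write $t=t_N$ and $\Delta h:=h(x_1(t))-h(x_1(0))$. Note that $g=f^\circ/\mu$ is also such a test function. All terms in Proposition~\ref{prop:lin} are bounded by a power of $N$, so
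\[\sqrt{N/t}\;\Delta h-h'(|x_1(0)|)\,\big\langle t^{-1/2}D_{t,x_1(0)},\xi_0\big\rangle\to0\qquad\text{in $L^2(\Pm)$}.\]
By Lemma~\ref{lem:GK}, we have $\e\|t^{-1/2}D_{t,x}\|_{L^\infty}\lesssim\e\sqrt t\to0$. Lemma~\ref{lem:gibbs}(i)--(ii) and dominated convergence then yield
\begin{equation}\label{eq:msd}
\tfrac Nt\,\E[\Delta g\,\Delta h]\to2\int a_\beta\,g'h'\mu,\qquad\|\Delta h\|_{L^2(\Pm)}\lesssim\e\sqrt t.
\end{equation}
A reflection of the plane combined with time reversal preserves both~\eqref{eq:ode} and $M_N$. By stationarity, the pair $(|x_1(0)|,|x_1(t)|)$ is therefore exchangeable, and $\E[g(x_1(0))\Delta h]=-\frac12\E[\Delta g\,\Delta h]$. By Lemma~\ref{lem:gibbs}(iii),
\begin{equation}\label{eq:rev}
\int h\,(f_N^1(t)-f^\circ)=\E[G_N\Delta h]=-\tfrac12\E[\Delta g\,\Delta h]+O\big(\e\|\Delta h\|_{L^2(\Pm)}\big).
\end{equation}
As $\mu g'=(\partial_r-(\log\mu)')f^\circ$, the limit~\eqref{eq:FP} follows from~\eqref{eq:msd}.

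For bounded $t$, stationarity gives $\|\Delta h\|_{L^2(\Pm)}\lesssim\e$, and~\eqref{eq:rev} is $O(\frac1N)$. Hence $N^{1-\sigma}\int h\,(f_N^1(N^\sigma\tau)-f^\circ)$ converges to $-\tau\int a_\beta g'h'\mu$ locally uniformly in $\tau\ge0$. Differentiating in $\tau$ gives the last assertion.\qed

\section{Degenerate case: Gaussian equilibrium}

We now assume (G) and pass to the rotating frame, replacing $x_i(t)$ by $O_{-\Omega t}x_i(t)$. The configuration still has law $M_N$ at each time, so~\eqref{eq:key} and Lemmas~\ref{lem:gibbs}--\ref{lem:unif} remain valid. The flow $\Phi_{s,t}$ is now generated by $\e u_t$ alone, that is,
\[\dot I=\e\,\partial_\theta\psi_t,\qquad\dot\theta=-\e\,\partial_I\psi_t.\]
Away from the origin, we write $\Phi_{s,t}(I,\theta)=(I+A_{s,t},\theta+B_{s,t})$.

\subsection{Preliminary multiscale analysis}
For $\lambda\ge1$ and a compact interval $J\subset(0,\infty)$, let $\|\cdot\|_{\lambda,q,J}$ be the $C^q$ norm on the annulus $\{I\in J\}$ with respect to the stretched variables $(p,\theta):=(\lambda I,\theta)$. A \emph{$T$-step} is a pair of integers $0\le s\le t\le N^2$ with $t-s\le T$.

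Consider a deterministic $N$-dependent pair $(T,\lambda)$, with $T$ an integer and $1\ll\lambda\le N^{1/3}$. We call it \emph{admissible} if, for every fixed $q$ and $J$, w.o.p.\ all $T$-steps satisfy
\begin{equation}\label{eq:adm}
\|\lambda A_{s,t}\|_{\lambda,q,J}+\|\lambda^{-1}\partial_IB_{s,t}\|_{\lambda,q,J}+\|\partial_\theta B_{s,t}\|_{\lambda,q,J}\le1.
\end{equation}
The key point is that this bound improves itself. This is the rigorous form of the counting argument in Section~\ref{sec:formal}.

\begin{lem}[Rigidity]\label{lem:rigid}
If $(T,\lambda)$ is admissible, then for all $q,J$, simultaneously for all $T$-steps,
\[\|\lambda A_{s,t}\|_{\lambda,q,J}+\|\partial_\theta B_{s,t}\|_{\lambda,q,J}\prec\e\lambda^{3/2}.\]
\end{lem}

\begin{proof}
We drop the indices $s,t$, work in the variables $(p,\theta)$, and use~\eqref{eq:adm} on an interval slightly larger than $J$. Set $\tilde A:=\lambda A$ and
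\[m:=\lambda(\mu\circ\Phi-\mu)=\tilde A\int_0^1(\partial_I\mu)(I+yA)\,dy.\]
Since $\partial_I\mu=\beta\Omega\mu$ does not vanish, the last integral and its inverse are bounded in every $C^q$ by~\eqref{eq:adm}. To estimate $\tilde A$, it thus suffices to estimate $m$.

\step1 Weak bound on $m$.\\
Apply Lemma~\ref{lem:unif} with $\Theta=(\lambda I,\theta)$, $\theta\in[0,2\pi)$, for which $\mu_z\lesssim\frac1\lambda$. Given $\delta>0$, w.o.p.\ we have $\Xi_z(t')\le N^\delta\lambda^{-1/2}$ for all $|z|\le N$ and all integers $0\le t'\le N^2$. Fix $\chi\in C^\infty_c(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. For $n\in\Z^2$ and an integer $j$ within distance $1$ of $\lambda J$, consider
\[F(p,\theta):=\chi(p-j)\,e^{-in\cdot(p,\theta)}.\]
The map $\Phi$ is a diffeomorphism of the plane. In the variables $(p,\theta)$, its differential has determinant $1$ and is bounded in $C^3$ on the support of $F$. Hence $F\circ\Phi^{-1}$ has $C^4$ norm $\lesssim\langle n\rangle^4$, and it is supported in $\{|p-j|\le2\}$. Identity~\eqref{eq:key} with $\phi=F\circ\Phi^{-1}$ gives
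\[\lambda^{-2}\Big|\iint Fm\,dp\,d\theta\Big|=\e\,\big|\langle F,\xi_s\rangle-\langle F\circ\Phi^{-1},\xi_t\rangle\big|\lesssim\e N^\delta\lambda^{-1/2}\langle n\rangle^4.\]

\step2 Interpolation.\\
By Step~1, the Fourier coefficients of $\chi(\cdot-j)m$ are $\lesssim N^\delta\e\lambda^{3/2}\langle n\rangle^4$. By~\eqref{eq:adm}, w.o.p.\ they are also $\lesssim_Q\langle n\rangle^{-Q}$, for any fixed $Q$. Using the first bound for $|n|\le N^\delta$ and the second one otherwise, we find
\[\|\chi(\cdot-j)m\|_{C^q}\lesssim N^{(q+7)\delta}\e\lambda^{3/2}+N^{-(Q-q-2)\delta}.\]
Choosing $\delta$ small and then $Q$ large, we conclude that $\|\tilde A\|_{\lambda,q,J}\prec\e\lambda^{3/2}$ for every $q$.

\step3 Angular displacement.\\
The identity $\det D\Phi=1$ reads $\partial_\theta B=\partial_\theta\tilde A\,\partial_pB-\partial_p\tilde A\,(1+\partial_\theta B)$. The bound on $\partial_\theta B$ follows from Step~2 and~\eqref{eq:adm}.
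\end{proof}

The flow maps are thus close to pure shears. Many of them can be composed, at the price of passing to thinner rings.

\begin{lem}[Iteration]\label{lem:iter}
Let $(T,\lambda)$ be admissible, let $\delta>0$, and let $L=L_N\ge1$ be an integer. If $\lambda':=N^\delta L\lambda$ satisfies $L\e(\lambda')^{3/2}\le N^{-\delta}$, then $(LT,\lambda')$ is admissible.
\end{lem}

\begin{proof}
Fix $q,J$, and let $J'$ contain $J$ in its interior. The norms $\|\cdot\|_{\lambda,q,J'}$ decrease with $\lambda$. By Lemma~\ref{lem:rigid} and~\eqref{eq:adm}, all $T$-steps therefore satisfy w.o.p.
\begin{gather*}
\|\lambda'A\|_{\lambda',q+1,J'}+\|\partial_\theta B\|_{\lambda',q,J'}\le N^{\delta/2}\e\lambda'\lambda^{1/2}\le N^{-\delta/2}L^{-1},\\
\|(\lambda')^{-1}\partial_IB\|_{\lambda',q,J'}\le\lambda/\lambda'=N^{-\delta}L^{-1}.
\end{gather*}
In the variables $(\lambda'I,\theta)$, each $T$-step map $\varphi$ thus moves the first coordinate by at most $N^{-\delta/2}/L$, and satisfies $\|D\varphi-\mathrm{Id}\|_{C^q}\lesssim N^{-\delta/2}/L$ on $\{I\in J'\}$.

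An $LT$-step map is a composition of $L$ such maps $\varphi_1,\ldots,\varphi_L$. The partial compositions $\Psi_i:=\varphi_i\circ\cdots\circ\varphi_1$ move the first coordinate by at most $N^{-\delta/2}$, so they send $\{I\in J\}$ into $\{I\in J'\}$. Moreover,
\[D\Psi_i-D\Psi_{i-1}=\big((D\varphi_i-\mathrm{Id})\circ\Psi_{i-1}\big)D\Psi_{i-1}.\]
As long as $\|D\Psi_{i-1}-\mathrm{Id}\|_{C^q}\le1$, the right-hand side has $C^q$ norm at most $C_qN^{-\delta/2}/L$. By induction, $\|D\Psi_L-\mathrm{Id}\|_{C^q}\le C_qN^{-\delta/2}$, which gives~\eqref{eq:adm} for large $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:frozen}}
We first iterate the two lemmas, and then deduce the statement.

\step1 Proof that, for all $J$, simultaneously for $0\le s\le t\le N^\sigma$,
\begin{equation}\label{eq:A}
\sup_{I\in J}|A_{s,t}|\prec\e\big(1+\e(t-s)\big)^{1/2}+N^{-7/6}(t-s).
\end{equation}
By~\eqref{eq:field}, points move by $\prec\e$ in unit time, so we may take $s,t$ to be integers. Fix a small $\kappa>0$ with $6\kappa<\frac76-\sigma$, and set
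\[\delta:=\kappa^2,\qquad L:=\lceil N^\kappa\rceil,\qquad T_j:=L^j\lfloor N^{1/2-2\delta}\rfloor,\qquad\lambda_j:=N^\delta(N^\delta L)^j.\]
By~\eqref{eq:field} and Gr\"onwall's inequality, all $T_0$-steps satisfy $\|\Phi_{s,t}-\mathrm{id}\|_q\prec\e T_0\le N^{-2\delta}$ for every $q$. Hence $(T_0,\lambda_0)$ is admissible.

Let $j_*$ be the largest index with $T_{j_*}\le N^{5/6-3\kappa}$. Then $j_*\le1/\kappa$ and $T_{j_*}\ge N^{5/6-5\kappa}$, and for $j\le j_*$,
\[\lambda_j\le N^{2\kappa}\e T_j\le N^{1/3-\kappa},\qquad L\e\lambda_j^{3/2}\le2N^{-\kappa/2}\le N^{-\delta}.\]
A bounded number of applications of Lemma~\ref{lem:iter} shows that $(T_j,\lambda_j)$ is admissible for all $j\le j_*$. By Lemma~\ref{lem:rigid}, all $T_j$-steps then satisfy $|A_{s,t}|\prec\e\lambda_j^{1/2}$.

If $t-s\le T_{j_*}$, take the smallest $j$ with $t-s\le T_j$. Then $\e T_j\le L(1+\e(t-s))$, and we obtain $|A_{s,t}|\prec N^{2\kappa}\e(1+\e(t-s))^{1/2}$.

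If $t-s>T_{j_*}$, split $[s,t]$ into at most $2(t-s)/T_{j_*}$ intervals that are $T_{j_*}$-steps. Each contributes $\prec N^{-1/3}$ while the trajectory stays in a slightly larger annulus. The total is $\prec N^{5\kappa-7/6}(t-s)\le N^{-\kappa}$, so the trajectory does stay there. As $\kappa$ is arbitrary, \eqref{eq:A} follows.

\step2 Conclusion.\\
Estimate~\eqref{eq:displ} is~\eqref{eq:A} with $s=0$. It also holds under $f_N^\circ$ since $G_N\lesssim1$. Next, as the dynamics preserves both volume and $M_N$, we have for any bounded function $G$ of the configuration $\mathbf x=(x_1,\ldots,x_N)$,
\begin{equation}\label{eq:L1}
\|f_N(t)-GM_N\|_{L^1}=\E\big|G_N(\mathbf x(0))-G(\mathbf x(t))\big|.
\end{equation}
For radial $f^\circ$, the function $G_N$ is rotation invariant, so the choice of frame is irrelevant. Taking $G=G_N$ and using Lemma~\ref{lem:gibbs}(iii), we get
\[\|f_N(t)-f_N^\circ\|_{L^1}\le C\e+\E|g(x_1(t))-g(x_1(0))|.\]
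By~\eqref{eq:A}, this is at most $o(1)+C\mu(\{I\notin J\})$, uniformly for $t\le N^\sigma$. Letting $J\uparrow(0,\infty)$ proves~\eqref{eq:frozen}.\qed

\subsection{Proof of Theorem~\ref{th:crit}}
Fix $\tau_0>0$. All estimates below are uniform for $0\le t\le\tau_0N^{1/2}$. In the previous proof, $T_1\gg N^{1/2}$ and $\lambda_1\le N^{2\kappa}$, with $\kappa$ arbitrary. Lemma~\ref{lem:rigid} therefore gives, now in unstretched variables and for all $q,J$,
\begin{equation}\label{eq:short}
\|A_{0,t}\|_{1,q,J}+\|\partial_\theta B_{0,t}\|_{1,q,J}\prec\e.
\end{equation}
For non-integer $t$, we have composed with the flow over a time less than $1$, which differs from the identity by $\prec\e$ in every $C^q$.

\step1 Proof that $B_{0,t}-\e\int_0^t\zeta_s\,ds\prec\e$ on $\{I\in J\}$.\\
We start from
\[B_{0,t}(I,\theta)=-\e\int_0^t(\partial_I\psi_s)\big(I+A_{0,s}(I,\theta),\,\theta+B_{0,s}(I,\theta)\big)\,ds.\]
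By~\eqref{eq:short} and~\eqref{eq:field}, replacing the argument by $(I,\theta+B_{0,s}(I,0))$ costs $\prec\e^2t\lesssim\e$. The average in $\theta$ of the resulting expression is exactly $\e\int_0^t\zeta_s(I)\,ds$. By~\eqref{eq:short} again, $B_{0,t}$ differs from its own average by $\prec\e$.

\step2 Proof that $\E\sup_{I\in J}|\zeta_t-\zeta_0|\to0$.\\
Let $\phi=\phi(I)$ be smooth and supported in a compact interval $J_0\subset(0,\infty)$, and let $J_1$ contain $J_0$ in its interior. By~\eqref{eq:A}, applied from the time when $\partial J_1$ is crossed, w.o.p.\ no trajectory starting outside $\{I\in J_1\}$ reaches $\{I\in J_0\}$. Identity~\eqref{eq:key} reads
\[\langle\phi,\xi_t-\xi_0\rangle=\langle\phi\circ\Phi_t-\phi,\xi_0\rangle+\e^{-1}\int(\phi\circ\Phi_t-\phi)\,\mu.\]
The first term is $\prec\e$ by~\eqref{eq:short} and~\eqref{eq:field}. For the second one, let $\Psi(I):=-\int_I^\infty\mu\,\partial_I\phi$. This function is compactly supported in the plane, so $\int(\Psi\circ\Phi_t-\Psi)=0$ by area preservation. Subtracting this identity, we get
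\[\int(\phi\circ\Phi_t-\phi)\,\mu=\int_{\{I\in J_1\}}\int_I^{I+A_{0,t}}(\partial_I\phi)(I')\big(\mu(I)-\mu(I')\big)\,dI'\,dx\prec\e^2.\]
Hence $\langle\phi,\xi_t-\xi_0\rangle\prec\e$.

By Lemma~\ref{lem:gibbs}(i) and approximation in $L^4(\mu)$, we deduce $\E|\langle\phi,\xi_t-\xi_0\rangle|\to0$ for every bounded radial $\phi$. The choice $\phi=w_r$ gives $\E|\zeta_t(I)-\zeta_0(I)|\to0$ for each $I$. The Lipschitz constant of $\zeta_t$ is $\lesssim\|\xi_t\|_{-4}$, which has bounded expectation, and the claim follows.

\step3 Conclusion.\\
By Steps~1--2 and~\eqref{eq:short}, with $t=N^{1/2}\tau$,
\[x_1(0)-O_{-\tau\zeta_t(x_1(t))}\,x_1(t)\to0\qquad\text{in probability}.\]
The variable $\zeta_t(x_1(t))$ is the rotation-invariant function $\zeta$ of the statement, evaluated at $\mathbf x(t)$. Item~(i) now follows from~\eqref{eq:L1} with $G=g(O_{-\tau\zeta}x_1)$ and from Lemma~\ref{lem:gibbs}(iii), after returning to the original frame.

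Integrating over $x_2,\ldots,x_N$, we find that $f_N^1(t)\circ O_{\Omega t}$ is $o(1)$-close in $L^1$ to the function $x\mapsto M_N^1(x)\,\E^x[g(O_{-\tau\zeta}x)]$. By Lemma~\ref{lem:gibbs}(ii) and dominated convergence, the latter converges in $L^1$ to
\[\bar f(\tau,x):=\E\big[f^\circ\big(O_{\tau Z\sqrt{v_\beta(|x|)}}\,x\big)\big],\qquad Z\sim\mathcal N(0,1).\]
The convergence is uniform for $\tau\le\tau_0$, as these functions are uniformly Lipschitz in $\tau$. The $k$th angular mode of $\bar f(\tau)$ is $e^{-k^2\tau^2v_\beta/2}$ times that of $f^\circ$. Thus $\bar f$ solves~\eqref{eq:closed}, and~(ii) is proved.

Finally, the divergence theorem gives $w_r=-\frac1{2\pi r^2}\mathbf 1_{B(0,r)}\ast\triangle W$. If $0\ne W\in L^1$, the Fourier transform of $w_r$ is therefore a continuous function that does not vanish identically. Hence $w_r$ is not constant and $v_\beta(r)>0$. All nonzero angular modes of $\bar f(\tau)$ then tend to $0$, and $\bar f(\tau)\to P_0f^\circ$ in $L^1$ by dominated convergence.\qed

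\end{document}
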